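\documentclass[aip,cha,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Infinite hierarchy of regular tori for almost every pair of coupled standard maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computations for two coupled standard maps indicate that the regular $2$-tori are arranged around a skeleton of elliptic $1$-tori, and that this arrangement repeats on all scales. We prove that such an infinite hierarchy exists in this family, at arbitrary coupling, for all parameters outside countably many analytic surfaces. For these parameters every elliptic-elliptic orbit of period at least five is nonresonant and has a nondegenerate normal form. Elliptic-elliptic orbits, elliptic $1$-tori and $2$-tori with nondegenerate normal forms are limits of one another, so the three classes have the same closure. This includes $2$-tori with indefinite twist: we show that rank-$1$ resonances must open near them and carry tube tori with definite twist. The nondegeneracy conditions are derived from Ax's theorem on the transcendence of exponentials, without perturbing the map outside the family.
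\end{abstract}

\maketitle

\begin{quotation}
An island of an area-preserving map is typically surrounded by smaller islands, and so on without end. A similar hierarchy has been observed in 4D maps, where invariant curves take over the role of the island centers. A computation can resolve only its first levels. Genericity theorems can reach all levels, but they modify the map in infinitely many ways and so do not apply to a given model. Here we treat the prototypical 4D model, which has only three parameters, and prove that for almost every choice of them the hierarchy never terminates.
\end{quotation}

\section{Introduction}

For 2D symplectic maps the islands-around-islands hierarchy~\cite{Mei} is a basic part of the description of a mixed phase space. Its mathematical support comes mainly from genericity results, such as Zehnder's theorem on analytic maps near an elliptic point~\cite{Zeh}. For the standard map, Duarte obtained infinitely many islands for a residual set of large parameters~\cite{Dua}.

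For 4D maps, Lange, Richter, Onken, B\"acker and Ketzmerick~\cite{Lan} proposed a corresponding picture, based on a numerical study of two coupled standard maps~\cite{Fro}; see also Ref.~\onlinecite{Onk}. The $2$-tori surround families of elliptic $1$-tori, which either ($\alpha$) emanate from elliptic-elliptic periodic orbits or ($\beta$) come from rank-$1$ resonances. New elliptic-elliptic orbits appear ($\alpha1$) at rank-$2$ resonances and ($\alpha2$) at rational frequencies of $1$-tori. They computed the first level of this hierarchy at one parameter value and argued that it continues indefinitely.

Single steps of this picture are understood under hypotheses. KAM theory gives the families ($\alpha$) under nonresonance and twist conditions~\cite{Eli,Poe,BHS,JV}. Nearby periodic orbits follow from the Birkhoff--Lewis theorem~\cite{Mos}, and Arnaud studied how their linear type depends on the signature of the twist~\cite{Arn}. The break-up of resonant tori~\cite{Tod,GSV,Che,CKLY} and the secondary tori in rank-$1$ resonances~\cite{MNT,BC} have been described under conditions on the resonant terms. Recent preprints announce the existence of tori without nondegeneracy conditions, near Diophantine elliptic points~\cite{Yua} and at resonances of nearly integrable systems~\cite{Poi}; these also concern a single level. Infinitely many elliptic-elliptic orbits are known for generic 4D maps near certain homoclinic tangencies~\cite{GTS}. For the coupled standard maps, individual $2$-tori have been validated by computer~\cite{FHL}. We know of no proof of the infinite hierarchy for this family.

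There are two obstacles. First, the hierarchy needs infinitely many nondegeneracy conditions, at orbits that are not known explicitly, and only three parameters are available. Second, when the twist is indefinite a rank-$2$ resonance need not contain any elliptic-elliptic orbit~\cite{Arn,Tod}. In this paper we overcome both. For the first we combine Ax's theorem~\cite{Ax} with the anti-integrable limit~\cite{AA}. For the second we show that some rank-$1$ resonance must open, and that inside it the twist determinant changes sign. No numerical computation is used.

In Sec.~\ref{sec:org} we state the results and analyze the resonances near a single torus. In Sec.~\ref{sec:alg} we prove the nondegeneracy of the periodic orbits, and in Sec.~\ref{sec:hier} we assemble the hierarchy. Section~\ref{sec:sum} summarizes and lists what remains open. Two one-dimensional calculations are given in the appendices.

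\section{Organization of phase space for typical parameters}\label{sec:org}

\subsection{Coupled standard maps and nondegenerate tori}

Let $\T=\R/2\pi\Z$ and $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$. For $K\in\R^3$ consider on $\T^4$ the map
\begin{equation}\label{eq:map}
F_K(x,p)=\bigl(x+p,\;p+g_K(x+p)\bigr),\qquad
g_K(x)=\sum_{a=1}^3K_a\,e_a\sin(e_a\cdot x).
\end{equation}
Up to scaling by $2\pi$ this is the map of Ref.~\onlinecite{Lan}, with coupling $K_3=\xi_{12}$. The origin is elliptic-elliptic when the eigenvalues of $Dg_K(0)$ lie in $(-4,0)$. This open set of parameters contains the value $(-2.25,-3,1)$ used there.

By a \emph{$d$-torus} we mean the orbit of an analytically embedded isotropic $\T^d$ on which some iterate of the map acts as a rotation. When working near it we call this iterate $F$. For a Birkhoff normal form $h(I)=\nu\cdot I+h_2(I)+h_3(I)+\cdots$ in two actions, with $h_2=\frac12I\cdot\tau I$ and $h_3$ cubic, we call $\tau$ the \emph{twist} and consider the condition
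\begin{equation}\label{eq:S}
\det\tau\ne0,\qquad h_2\text{ and }h_3\text{ have no common zero in }\R^2\setminus\{0\}.
\end{equation}
It is an open condition, and it holds whenever $\tau$ is definite. The following tori are called \emph{nondegenerate}.

\emph{$d=0$:} A periodic orbit with multipliers $e^{\pm i\nu_1},e^{\pm i\nu_2}$, where $k\cdot\nu\notin2\pi\Z$ for all $k\in\Z^2\setminus\{0\}$, whose normal form satisfies \eqref{eq:S} and $\tau_{11}\tau_{22}\neq0$.

\emph{$d=1$:} A $1$-torus with intrinsic frequency $\nu_1$, whose normal linearization is reducible to the rotation by $\nu_2$, and for which
\begin{equation}\label{eq:DC}
\operatorname{dist}(k\cdot\nu,2\pi\Z)\ge\gamma|k|^{-\sigma}
\end{equation}
holds with some $\gamma,\sigma>0$ for all $k\ne0$ with $|k_2|\le2$. For every $M$ there are then coordinates $(\theta,I,\zeta)\in\T\times\R\times\C$ in which $F$ is the time-one map of $h(I)+\frac12\nu_2(I)|\zeta|^2$, up to a generating function $O(|I|^M+|\zeta|^3)$. We require $h''(0)\ne0$.

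\emph{$d=2$:} A $2$-torus that is Diophantine, i.e., satisfies \eqref{eq:DC} for all $k\ne0$, and whose normal form satisfies \eqref{eq:S}.

Limits of tori are taken in the Hausdorff metric. Our results are the following.

\begin{theorem}\label{thm:1}
There is a set $\cN\subset\R^3$, contained in countably many analytic surfaces, with the following property. Let $K\notin\cN$, and consider the origin or any periodic orbit of $F_K$ with at least five points. Then its multipliers $\lambda_1^{\pm1},\lambda_2^{\pm1}$ satisfy $\lambda_1^{k_1}\lambda_2^{k_2}\ne1$ for all $k\in\Z^2\setminus\{0\}$. If the orbit is elliptic-elliptic, it is a nondegenerate $0$-torus.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $K\notin\cN$.
\begin{itemize}
\item[$(\alpha)$] Every neighborhood of a nondegenerate $0$-torus contains two Cantor families of nondegenerate $1$-tori, and nondegenerate $2$-tori filling a set of positive measure.
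\item[$(\alpha1)$] Every nondegenerate $2$-torus with definite twist is a limit of nondegenerate $0$-tori lying in rank-$2$ resonances.
\item[$(\alpha2)$] Every nondegenerate $1$-torus, and every nondegenerate $0$-torus along each of its two eigenplanes, is a limit of chains of alternating elliptic-elliptic and elliptic-hyperbolic periodic points. The elliptic-elliptic orbits in them are nondegenerate $0$-tori.
\item[$(\beta)$] Every nondegenerate $2$-torus is a limit of Diophantine tube tori, i.e., $2$-tori librating in a rank-$1$ resonance, whose twist determinant has the opposite sign.
\end{itemize}
Consequently, for all $d,d'\in\{0,1,2\}$, every nondegenerate $d$-torus is a limit of other nondegenerate $d'$-tori. The unions of the nondegenerate $0$-, $1$- and $2$-tori have the same closure.
\end{theorem}

The set $\cN$ is meager, has measure zero, and has Hausdorff dimension at most two. In the rest of this section $F$ is any real-analytic 4D symplectic map and $\cT$ is a nondegenerate torus. From Sec.~\ref{sec:gaps} on we assume:
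\begin{equation}\tag{P}
\text{no periodic orbit near $\cT$ has a root of unity as a multiplier.}
\end{equation}
Since $\cT$ is a minimal set, nonempty compact invariant sets in shrinking neighborhoods of $\cT$ converge to $\cT$.

\subsection{Tori around elliptic-elliptic orbits}

\begin{proposition}\label{prop:kam}
Statement $(\alpha)$ holds at every nondegenerate $0$-torus.
\end{proposition}

This is the classical KAM theorem for Lagrangian and for elliptic tori~\cite{Eli,Poe,BHS,JV}, and we only check its hypotheses. At actions of order $r$ the map differs from its normal form by $O(r^M)$ for every $M$, while the required smallness is polynomial in $r$ and in the Diophantine constant $\gamma$. Take $\gamma=r^2$. For $2$-tori, $\det\tau\ne0$ is Kolmogorov's condition. Along the axis $I_2=0$ and for $|k_2|\le2$, the derivative of $k\cdot\nu(I_1)$ has modulus at least $c|k|$ for large $|k|$, because $\tau_{11}\ne0$. For the finitely many other $k$ there is no resonance near $I_1=0$. So \eqref{eq:DC} excludes a set of $I_1$ of measure $O(\gamma)=o(r)$. The other axis is treated in the same way. The normal-form coefficients of the resulting tori tend to those of $h$ as $r\to0$, so these tori are nondegenerate.

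\subsection{Periodic orbits in resonance gaps}\label{sec:gaps}

We use the Birkhoff--Lewis reduction~\cite{Mos,Arn}. Since no lower bound on the resonant terms is available, the linear type has to be read from exact identities.

\begin{lemma}\label{lem:BL}
Let $d\in\{1,2\}$, $(\theta,J,\zeta)\in\T^d\times\R^d\times\C^{2-d}$, $m\in\Z^d$ and $r=N^{-10}$. Let $F$ be exact symplectic on $|J|,|\zeta|\le2r$ and differ from
\[
(\theta,J,\zeta)\mapsto(\theta+2\pi m/N+AJ,\;J,\;e^{i\nu}\zeta)
\]
by $O(r^2)$, the derivatives differing by $O(r)$. Assume that $A$ is symmetric and definite, that $A^{\pm1}$ are bounded, and that $|\sin N\nu|\ge c$ if $d=1$, with all constants independent of $N$. Assume that no fixed point of $F^N$ has multiplier $1$. Then for large $N$ the map $F^N$ has an elliptic-elliptic fixed point. If $d=1$, elliptic-elliptic and elliptic-hyperbolic fixed points alternate along a closed curve.
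\end{lemma}

\begin{proof}
On $|J|,|\zeta|\le r$ the map $F^N:(\theta,J,\zeta)\mapsto(\theta',J',\zeta')$ equals $(\theta+NAJ,J,e^{iN\nu}\zeta)$ up to $O(N^2r^2)$, and up to $O(N^3r)$ in the derivative. By contraction, the equations $\theta'=\theta$, $\zeta'=\zeta$ define a graph over $\T^d$. By exactness, $J'-J=\nabla W(\theta)$ on this graph for a function $W$ on $\T^d$, and $W''=O(N^3r)$. Critical points of $W$ give fixed points.

Let $D$ be the derivative of $F^N$ at one of them. If $v$ is tangent to the graph and has $\theta$-component $y$, then
\begin{equation}\label{eq:Dv}
(D-1)v=(0,W''y,0).
\end{equation}
Since $1$ is not a multiplier, $W$ is a Morse function.

Let $d=2$ and $\Omega=dJ\wedge d\theta$. The quadratic form $Q(\xi)=\Omega(\xi,D\xi)$ is $D$-invariant. With $B=\partial\theta'/\partial J=NA+o(1)$, Eq.~\eqref{eq:Dv} and the symplecticity of $D$ give
\[
Q\bigl(v+(0,b)\bigr)=-y\cdot W''y-W''y\cdot Bb+b\cdot Bb .
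\]
Take the maximum of $W$ if $A>0$ and the minimum if $A<0$. The middle term is at most $CN\|W''\|^{1/2}|y\cdot W''y|^{1/2}|b|$, and $N\|W''\|\to0$. Hence $Q$ is definite and all multipliers lie on the unit circle.

Let $d=1$ and $t_j=\lambda_j+\lambda_j^{-1}$. Then $t_1=2+o(1)$ and $t_2=2\cos N\nu+o(1)$. These are separated roots of a real quadratic, so they are real, and $|t_2|<2$. By \eqref{eq:Dv},
\[
(2-t_1)(2-t_2)=\det(D-1)=-W''\bigl(NA|e^{iN\nu}-1|^2+o(1)\bigr).
\]
So the point is elliptic-elliptic if $AW''<0$ and elliptic-hyperbolic if $AW''>0$. Maxima and minima of $W$ alternate.
\end{proof}

\begin{proposition}\label{prop:gaps}
Assume {\rm(P)}. If $\cT$ is a $2$-torus with definite twist, it is a limit of elliptic-elliptic orbits in rank-$2$ resonances. If $\cT$ is a $1$-torus, it is a limit of alternating chains. The same holds for a $0$-torus, along each eigenplane.
\end{proposition}

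\begin{proof}
Take the normal form to high order. For a $2$-torus choose, for each large $N$, any $m$ with $|2\pi m/N-\nu|\le C/N$. Solve $\nabla h(I_N)=2\pi m/N$ and apply Lemma~\ref{lem:BL} with $J=I-I_N$.

For a $0$-torus use action-angle variables in one eigenplane, say the first, and $\zeta$ in the other. For both $0$- and $1$-tori choose $m$ such that $2\pi m-N\nu_1$ has the sign of $\partial^2h/\partial I_1^2$ and modulus between $20$ and $30$, where $|\nu_1|\le\pi$. The action $I_N$ with intrinsic frequency $2\pi m/N$ is then positive and of order $1/N$. This remains true for the pairs $(N+1,m)$ and $(N,m+1)$. With $\varrho=d\nu_2/d\nu_1$ along the axis at $I=0$,
\[
N\nu_2(I_N)=N(\nu_2-\varrho\nu_1)+2\pi\varrho m+O(1/N).
\]
If $\nu_2-\varrho\nu_1$ and $2\pi\varrho$ were both in $\pi\Z$, then $k=(-2\varrho,2)$ would be a resonance. Hence one of the three pairs satisfies $|\sin N\nu_2(I_N)|\ge c$, and Lemma~\ref{lem:BL} applies.
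\end{proof}

\subsection{Opening of rank-1 resonances}

Let $\cT$ be a nondegenerate $2$-torus. In suitable coordinates $F$ has the generating function $\theta\cdot I'+h(I')+f(\theta,I')$, with Fourier coefficients $f_k(I)$ of $f$. We use complex domains
\[
\mathcal D(s,\rho)=\{|\operatorname{Im}\theta|<s,\ |\nabla h(I)-\omega|<\rho\},\qquad\omega\in\R^2 .
\]
The next lemma finds a resonant term that is almost as large as the whole perturbation. It combines Poincar\'e's observation that resonant coefficients obstruct integrability with a Newton scheme, in the spirit of Ref.~\onlinecite{Rus}.

\begin{lemma}\label{lem:open}
Assume {\rm(P)}, and let $\eta>0$ be small. There are arbitrarily small $\eps$ and exact symplectic coordinates, on sets arbitrarily near $\cT$, such that:
\begin{itemize}
\item[(i)] $|f|\le\eps$ on a domain $\mathcal D(s,\rho)$ with $s\ge\rho\ge\eps^{\eta}$, and $D^2h$, $D^3h$ are arbitrarily close there to $D^2h_2$, $D^3h_3$;
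\item[(ii)] for some $k$ with $0<|k|\le1/\rho$ and some real $I^*$ with $|\nabla h(I^*)-\omega|\le\rho/2$,
\[
k\cdot\nabla h(I^*)\in2\pi\Z,\qquad |f_k(I^*)|\ge\eps^{1+\eta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Start from a Birkhoff normal form with remainder $O(|I|^M)$, $M>\eta^{-2}+1$, on a strip of width $s$. Take $\rho$ very small, $\eps=\rho^{1/\eta^2}$, and $\omega\in2\pi\mathbb Q^2$ within $\rho$ of the frequency of $\cT$. Then (i) holds, and so do
\begin{equation}\label{eq:ind}
\rho\ge\eps^{\eta^2},\qquad \kappa:=s^{-1}\log(1/\eps)\le1/\rho .
\end{equation}
We show that if (ii) fails, these conditions can be reproduced with the same $\omega$ and a much smaller $\eps$.

Use $\nu=\nabla h(I)$ as a variable, and define functions $r_k$ on $|\nu-\omega|<\rho/16$ as follows. For $|k|>\kappa$ put $r_k=f_k$. For $0<|k|\le\kappa$ let $\ell_k$ be a complex line $k\cdot\nu=2\pi n$ nearest to $\omega$. Since $|k|\rho\le1$, we have $|e^{ik\cdot\nu}-1|\ge c\operatorname{dist}(\nu,\ell_k)$. If $\operatorname{dist}(\omega,\ell_k)\ge\rho/8$, put $r_k=0$. Otherwise put $r_k=f_k\circ\pi_k$, where $\pi_k$ is the orthogonal projection onto $\ell_k$.

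In the last case consider the disc in $\ell_k$ of radius $\rho/4$ around $\pi_k\omega$. On it $|f_k|\le\eps$, and on its real diameter $|f_k|<\eps^{1+\eta}$ because (ii) fails. The two-constants theorem gives $|r_k|\le\eps^{1+c_0\eta}$, with an absolute constant $c_0\in(0,1)$. Thus for all $k\ne0$
\[
|r_k|\le\min\bigl(\eps^{1+c_0\eta},\eps e^{-s|k|}\bigr)\le\eps^{1+c_0\eta/3}e^{-2s|k|/3}.
\]
The function
\[
\chi=\sum_{0<|k|\le\kappa}\frac{f_k-r_k}{e^{ik\cdot\nu}-1}\,e^{ik\cdot\theta}
\]
has no poles on $\mathcal D(s/2,\rho/16)$, and by Cauchy's estimate it is $O(\eps s^{-2}\rho^{-1})$ there. Conjugation by its time-one map replaces $h$ by $h+f_0$, and $f$ by $\sum_kr_ke^{ik\cdot\theta}+O(\eps^2\rho^{-C})$. For small $\eta$ and $\eps$ the new $f$ is bounded by $\eps^{1+c_0\eta/4}$ on $\mathcal D(s/4,\rho/32)$, and \eqref{eq:ind} holds again. Over all steps, the changes of $D^2h$ and $D^3h$ and the $C^1$ distances of the conjugacies from the identity have an arbitrarily small sum.

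Suppose that (ii) fails at every step. The parametrized real tori $\{\nabla h=\omega\}$ then converge uniformly to a continuous map $V$ on $\T^2$, close to an embedding, with $F(V(\theta))=V(\theta+\omega)$. As $\omega\in2\pi\mathbb Q^2$, an iterate of $F$ has non-isolated fixed points. This contradicts (P).
\end{proof}

\subsection{Tube tori from rank-1 resonances}

We need the quantitative KAM theorem~\cite{LGJV,FHL} in the following form. Let an analytic exact symplectic map of $\T^2\times(\text{ball})$ be close to an integrable one on a complex neighborhood of a torus with Diophantine frequency and invertible twist. Then this torus persists, with nearby twist. For a fixed Diophantine exponent, the required closeness and the resulting estimates are polynomial in the Diophantine constant, the width of the neighborhood, and the bounds for the derivatives of the map and for the inverse twist.

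\begin{proposition}\label{prop:tube}
Under {\rm(P)}, statement $(\beta)$ holds at every nondegenerate $2$-torus.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:open} along a sequence with $\eta\to0$ and $\eps\to0$. Call a number \emph{moderate} if its modulus is at most $\eps^{-o(1)}$. Call a function moderate if it is holomorphic with a moderate bound on a complex neighborhood of width $\eps^{o(1)}$ of its real domain. Derivatives of moderate functions are moderate.

\emph{Step 1: choice of the resonant point.} Write $k=lk'$ with $k'$ primitive. Replace $F$ by $F^l$, and make a unimodular change of angles, with moderate entries, such that $\theta_1=k'\cdot\theta$. After subtracting a multiple of $2\pi I_1$ from the new $h$, we have $\partial_1h(I^*)=0$. The new $f/\eps$ is moderate near $I^*$. The coefficient of $e^{il\theta_1}$ in the new $f$ at $I^*$ is $lf_k(I^*)+O(\eps^{2-o(1)})$, so its modulus is at least $\eps^{1+o(1)}$.

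Write $h_{ij}$ and $h_{ijk}$ for partial derivatives. The derivative $\partial_1$ is taken along $k'$, so \eqref{eq:S} gives $|h_{11}|+|h_{111}|\ge c$ and $|\det D^2h|\ge c$. Along the resonance curve $\partial_1h=0$, parametrized by $\nu_2=\partial_2h$,
\[
\frac{dh_{11}}{d\nu_2}=\frac{h_{11}h_{112}-h_{12}h_{111}}{\det D^2h}.
\]
If $|h_{11}|$ is below a suitable threshold $\eps^{o(1)}$, then $h_{12}$ and $h_{111}$ are bounded away from zero and this derivative has modulus at least $\eps^{o(1)}$. In either case there is an arc of the curve, of length $\eps^{o(1)}$, on which $|h_{11}|\ge\eps^{o(1)}$, and which is so near $I^*$ that the resonant coefficient keeps half its size. Move $I^*$ to a point of this arc where $\nu_2$ is Diophantine with exponent $2$ and constant $\eps^{o(1)}$. Put $\nu^*=(0,\nu_2)$, $A=D^2h(I^*)$ and $a=A_{11}$.

\emph{Step 2: averaging.} Let $\eps w(\theta_1)$ be the average of $f(\theta,I^*)$ over $\theta_2$. The equation $\chi(\theta+\nu^*)-\chi(\theta)=f(\theta,I^*)-\eps w(\theta_1)$ has a solution with $\chi/\eps$ moderate. Conjugate by its time-one map, and put $I=I^*+\mu J$ with $\mu=\sqrt\eps$. For moderate $J$ the map becomes
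\[
J'=J-\mu\bigl(w'(\theta_1),0\bigr)+O(\mu^{2-o(1)}),\qquad
\theta'=\theta+\nu^*+\mu AJ+O(\mu^{2-o(1)}).
\]
Within this error we may truncate $w$ to a trigonometric polynomial of moderate degree. Its oscillation lies between $\eps^{o(1)}$ and $\eps^{-o(1)}$. The shift by $\nu^*$ commutes with the flow of
\[
H=\tfrac12J\cdot AJ+w(\theta_1).
\]
Choose an integer $m$ such that $t=m\mu=\eps^{o(1)}$ is small compared with the moderate bounds and the width of the domain. By Gronwall's inequality, $F^m$ is the time-$t$ map of $H$ followed by the shift by $m\nu^*$, up to $O(\mu^{1-o(1)})$ on a complex neighborhood of width $\eps^{o(1)}$.

\emph{Step 3: reversal of the twist.} Where $\theta_1$ ranges over an interval, use the canonical pairs $(\theta_1,P)$ and $(\theta_2-A_{12}\theta_1/a,\,J_2)$, with $P=J_1+A_{12}J_2/a$. Then
\[
H=\operatorname{sgn}(a)\,E+\frac{\det A}{2a}J_2^2,\qquad
E=\tfrac12|a|P^2+\operatorname{sgn}(a)\,w(\theta_1).
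\]
Rescale by factors $\eps^{\pm o(1)}$ and apply Lemma~\ref{lem:well} of Appendix~\ref{app:well}. It gives a libration of $E$ along which $|\nabla E|\ge\eps^{o(1)}$, and whose frequency $\varpi>0$ satisfies $\varpi\,d\varpi/dE\le-\eps^{o(1)}$.

This closed curve is covered by moderately many boxes of size $\eps^{o(1)}$, in each of which $(E,\theta_1)$ or $(E,P)$ are moderate coordinates. In each box the time is the integral of $d\theta_1/\partial_PE$ or of $-dP/\partial_{\theta_1}E$. Hence the action-angle variables near the curve, and their inverse, are moderate. In these variables, and for $|J_2|\le1$, $F^m$ is an exact symplectic $O(\mu^{1-o(1)})$-perturbation of an integrable map with twist
\[
t\,\operatorname{diag}\Bigl(\operatorname{sgn}(a)\,\varpi\frac{d\varpi}{dE},\ \frac{\det A}{a}\Bigr).
\]
This matrix has a moderate inverse. Its determinant has the sign opposite to that of $\det A$, and hence of $\det\tau$. The frequencies cover a ball of radius $\eps^{o(1)}$, which contains vectors that are Diophantine with exponent $3$ and constant $\eps^{o(1)}$. The perturbation is eventually smaller than any fixed power of these quantities, so the KAM theorem gives the required tori. The intermediate iterates of these tori stay in the domain of Lemma~\ref{lem:open}, so their full orbits converge to $\cT$.
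\end{proof}

\section{Nondegeneracy of periodic orbits}\label{sec:alg}

We now prove Theorem~\ref{thm:1}. Its conditions are algebraic in $K$ and in the exponentials of the orbit coordinates. We show that an algebraic identity valid along a family of periodic orbits must also hold for two uncoupled chains with large $K_1$ and $K_2$, where it can be tested.

\subsection{Zariski closure of a family of orbits}

Consider an $N$-periodic orbit depending analytically on $K$ in a ball of $\R^3$. Lifts $x=(x_1,\dots,x_N)\in\R^{2N}$ of its positions satisfy
\begin{equation}\label{eq:orbit}
u_n:=x_{n+1}-2x_n+x_{n-1}+2\pi m_n=g_K(x_n),\qquad n\in\Z/N\Z,
\end{equation}
with fixed $m_n\in\Z^2$. Let $x^0$ be one value of $x$. Let $L\subset\C^{2N}$ be the smallest subspace defined over $\mathbb Q$ such that $x(K)\in x^0+L$ for all $K$, and let $L_0\subset L$ consist of its constant sequences. Put $d=\dim L$ and $d_0=\dim L_0\le2$. As $x$ ranges over $x^0+L$, the vector $u$ ranges over an affine space $U$ of dimension $d-d_0$. The componentwise exponential $z=e^{ix}$ ranges over a coset $T$ of a $d$-dimensional algebraic torus.

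The map $G_K(z)=(g_K(x_n))_n$ is a Laurent polynomial in $z$. Let $Z\subset\C^3\times T$ be the Zariski closure of the points $(K,z(K))$. It is irreducible, and $G_K(z)\in U$ on it.

\begin{lemma}\label{lem:ax}
The map $(K,z)\mapsto(K,G_K(z))$ from $Z\cap\{K_1K_2K_3\ne0\}$ to $(\C^*)^3\times U$ is proper, finite-to-one and onto. In particular $\dim Z=3+d-d_0$.
\end{lemma}

\begin{proof}
For $x\in\C^2$ put $\varphi_a=e_a\cdot x$. Let $K$ stay in a compact subset of $(\C^*)^3$ and let $g_K(x)$ be bounded. Then the three numbers $K_a\sin\varphi_a$ have bounded differences, and hence so do the $|\operatorname{Im}\varphi_a|$. Since $\sum\varphi_a=0$, the largest of the latter is the sum of the other two, so all three are bounded. This proves properness, and compact affine fibers are finite.

Ax's theorem~\cite{Ax} states that if analytic functions $y_1,\dots,y_d$ are $\mathbb Q$-linearly independent modulo constants and their Jacobian has rank $r$, then $\C(y,e^y)$ has transcendence degree at least $d+r$ over $\C$. Apply it to $d$ components of $ix(K)$ that are coordinates on $L$. Near a generic point, $r$ of the $y_j$ and $3-r$ of the $K_a$ form local coordinates, and $y$ depends only on the former. So these $K_a$ are algebraically independent over $\C(y,e^y)$, and $\C(K,x,z)$ has transcendence degree at least $d+3$.

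By \eqref{eq:orbit} and the finiteness of the fibers, $z$ is algebraic over $\C(K,x)$. Hence the points $(K,x(K))$ are Zariski dense in $\C^3\times(x^0+L)$, and the points $(K,u(K))$ are Zariski dense in $\C^3\times U$. A proper dominant map is onto.
\end{proof}

\subsection{Removing the coupling}

Properness fails at $K_3=0$, so the following statement needs a separate argument.

\begin{lemma}\label{lem:dec}
If the orbit is the origin or has at least five points, then $Z$ contains a point with $K_3=0$ and $K_1K_2\ne0$.
\end{lemma}

\begin{proof}
For the origin $Z=\C^3\times\{1\}$. In general put $\varphi_a=(e_a\cdot x_n)_n\in\C^N$. Functions and products of such vectors are taken componentwise. Let $S_a$ and $C_a$ be the sums of the entries of $\sin\varphi_a$ and $\cos\varphi_a$. Summing \eqref{eq:orbit} shows that on $Z$
\begin{equation}\label{eq:sum}
\sum_aK_aS_a\,e_a=b,\qquad b=2\pi\sum_nm_n .
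\end{equation}
The translations $x_n\mapsto x_n+v$ with $v\in L_0$ act on $T$ and rotate $(C_a,S_a)$ by the angle $e_a\cdot v$.

\emph{Case 1: some $C_a$ vanishes on $Z$.} Fix $u\in U$ and $K^0$ with algebraically independent entries. By Lemma~\ref{lem:ax} there are points $(tK^0,z)\in Z$ with $G_{tK^0}(z)=u$ for all $t\ge1$. By properness, along a sequence $t\to\infty$ every $x_n$ tends modulo $2\pi$ to a zero of $g_{K^0}$. At such a zero the three numbers $K_a\sin\varphi_a$ are equal. If they vanish, the zero lies in $\{0,\pi\}^2$. Otherwise the identity
$\sin^2\varphi_1=\sin^2\varphi_2+\sin^2\varphi_3+2\sin\varphi_2\sin\varphi_3\cos\varphi_1$
gives
\[
2\cos\varphi_1=K_2K_3\bigl(K_1^{-2}-K_2^{-2}-K_3^{-2}\bigr),
\]
and cyclically. At $K^0$ these are fixed irrational numbers, so $C_a=0$ forces all limits into $\{0,\pi\}^2$.

At these points $\det Dg_K=\pm K_1K_2\pm K_1K_3\pm K_2K_3$. Move $K_3$ from $K_3^0$ to $0$ along a complex path on which none of these determinants vanishes. For large $t$ the solution of $G_{tK}(z)=u$ continues along this path with invertible Jacobian. It therefore stays in the smooth locus of the variety $\{(K,z)\in\C^3\times(\C^*)^{2N}:G_K(z)\in U\}$, whose dimension there is $3+\dim U=\dim Z$. A path in the smooth locus cannot leave the component $Z$, so its endpoint is the required point.

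From now on no $C_a$ vanishes identically on $Z$.

\emph{Case 2: two sums $S_a$, $S_{a'}$ vanish on $Z$.} At a generic point of $Z$ the differential of $(S_a,S_{a'})$ is injective on $L_0$. So $Z\subset\C^3\times B$, where $B\subset T$ is irreducible of codimension at least $d_0$. Comparing dimensions gives $Z=\C^3\times B$, which suffices.

\emph{Case 3: at least two $S_a$ do not vanish identically on $Z$.} Let $W$ be the set of solutions of \eqref{eq:sum} in $\C^3\times T$, and $W^*$ its part where at least two $S_a$ are nonzero. Then $W^*$ is a bundle of affine lines over a Zariski open subset of $T$, so it is irreducible of dimension $d+1$. Its closure contains $Z$, and $\dim Z\ge d+1$. Hence $Z=\overline{W^*}$ and $d_0=2$, so all translations act on $T$.

The translation invariants $C_a^2+S_a^2$ do not vanish identically on the real family. Choose $z\in T$ where all three are nonzero. After a translation we find $K_1,K_2\ne0$ with $K_jS_j=b_j$ and $C_j\ne0$ for $j=1,2$. At the point $(K_1,K_2,0,z)$ of $W$, the derivative of \eqref{eq:sum} along translations is $\operatorname{diag}(K_1C_1,K_2C_2)$. So near this point $W$ is a connected manifold $W'$ of dimension $d+1$. If $W'$ meets $W^*$, the intersection is dense in $W'$, and the point lies in $Z$.

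Suppose that $W'$ misses $W^*$. We show that the orbit then has at most four points. Two of the $S_a$ vanish on $W'$. Locally they define a manifold $B\subset T$ of dimension $d-2$ transverse to the translations, and $W'$ is open in $\C^3\times B$. By \eqref{eq:sum}, $b=0$ and all $S_a$ vanish on $B$, so all $C_a$ are nonzero there. For $z\in B$, $s\in\C$ and generic $v\in\C^2$, the translate of $z$ by $v$, together with $K_a=s/(C_a(z)\sin(e_a\cdot v))$, is a point of $W^*\subset Z$. Therefore
\[
s\sum_ae_a\otimes\frac{\cot(e_a\cdot v)\sin\varphi_a+\cos\varphi_a}{C_a}\in U .
\]
Thus $U$ is a linear space. The functions $1$ and $\cot(e_a\cdot v)$ are linearly independent, so $U$ contains each $e_a\otimes\sin\varphi_a$ and also $\sum_ae_a\otimes\cos\varphi_a/C_a$.

Let $E_a$ be the span of the values of $\sin\varphi_a$ on $B$. For $a\ne a'$ the map $(\sin\varphi_a,\sin\varphi_{a'})$ has finite fibers, so
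\[
d-2\le\dim E_a+\dim E_{a'}\le\dim U=d-2 .
\]
Hence $U=(e_a\otimes E_a)\oplus(e_{a'}\otimes E_{a'})$ for each pair. It follows that all $E_a$ equal one space $E$, that $U=\C^2\otimes E$, and that
\begin{equation}\label{eq:cos}
\cos\varphi_a/C_a-\cos\varphi_{a'}/C_{a'}\in E .
\end{equation}
Moreover $y=\sin\varphi_1\in E$ and $y'=\sin\varphi_2\in E$ are coordinates on an open part of $B$.

Put two sites $n$ in the same class $c$ if the linear forms $y_n$ on $E$ agree up to sign, and call a representative form $y_c$. For $y_c\neq0$ let $s_c$ be the vector of these signs, supported on $c$. We have $\cos\varphi_1=\sum_c\sqrt{1-y_c^2}\,v_c$, with sign vectors $v_c$ supported on $c$. The polynomials $1-y_c^2$ are squarefree and pairwise coprime, so their square roots are linearly independent over the rational functions of $y$. Now
\[
-\sin\varphi_3=y\cos\varphi_2+y'\cos\varphi_1\in E ,
\]
and $\cos\varphi_2$ depends only on $y'$. This gives $s_cv_c\in E$ whenever $y_c\ne0$. On the class $c$ every element of $E$ is a multiple of $s_c$. So $v_c$ is constant on $c$, and the real vectors $s_c$ span $E$. Since $S_1=0$, the entries of each $s_c$ sum to zero. Therefore $\cos\varphi_1$ is orthogonal to $E$, and by symmetry so is every $\cos\varphi_a$.

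The differences \eqref{eq:cos} thus vanish. In particular $\cos\varphi_1/C_1=\cos\varphi_2/C_2$ does not depend on $y$, so there is only one class. If $E\ne0$, then $x_n=\pm x_1$ modulo $2\pi$ for all $n$. If $E=0$, the $\cos\varphi_a$ are proportional sign vectors with $\cos\varphi_3=\cos\varphi_1\cos\varphi_2$, so all $x_n$ coincide. In both cases the $x_n$ take at most two values. This persists under translations, hence on an open subset of $T$, hence on $T$. A point of the orbit is determined by two consecutive positions, so there are at most four points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

To each $(K,z)$ attach the germ at $0$ of the period map of the recurrence
\[
\delta_{n+1}-2\delta_n+\delta_{n-1}=g_K(x_n+\delta_n)-g_K(x_n).
\]
It is a complex symplectic germ whose Taylor coefficients are Laurent polynomials in $(K,z)$. For a true orbit it is the germ of $F_K^N$. Consider the following countably many conditions:
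\begin{itemize}
\item[(a)] for a given $k\ne0$, $\lambda_1^{k_1}\lambda_2^{k_2}\ne1$ for every labeling of the multipliers;
\item[(b)] condition (a) holds for $|k|\le6$, $\tau_{11}\tau_{22}\det\tau\ne0$, and $h_2$, $h_3$ have no common zero in $\C^2\setminus\{0\}$.
\end{itemize}
Condition (b) does not depend on the labeling or on the scaling of the actions. Each condition defines a constructible set of jets that is open in the usual topology, and hence Zariski open.

We claim that, for a family as in Lemma~\ref{lem:dec}, each condition holds somewhere on $Z$. Take a component of $Z\cap\{K_3=0\}$ through the point found there. Its dimension is at least $2+\dim U$, and its map to $\C^2\times U$ has finite fibers where $K_1K_2\ne0$. So this map is dominant. For some fixed $u\in U$ and all $(K_1,K_2)$ off an algebraic curve, $Z$ therefore contains a point with $K_3=0$ and $G_K(z)=u$.

For large $K_1$, $K_2$ the germ at such a point is a product of two germs of the kind treated in Lemma~\ref{lem:1d} of Appendix~\ref{app:1d}, with $t=K_1$ and $t=K_2$. Mark the coefficients of the second one by a prime. Since $\lambda\sim\pm K_1^N$ and $\lambda'\sim\pm K_2^N$, condition (a) holds generically. Further,
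\[
h_2=\tfrac12(\beta_1I_1^2+\beta_1'I_2^2),\qquad h_3=\tfrac13(\beta_2I_1^3+\beta_2'I_2^3),
\]
and by \eqref{eq:beta} all four coefficients are nonzero. A common zero requires $\beta_1^3/\beta_2^2=-\beta_1'^3/\beta_2'^2$. The left side is of exact order $K_1$ or $K_1^{-2}$, while the right side depends only on $K_2$. So (b) holds generically too. Only finitely many sign patterns occur in Lemma~\ref{lem:1d}, and the claim follows.

Now fix $N$ and one condition. The pairs consisting of $K\in\R^3$ and an $N$-periodic point whose orbit has at least five points and violates the condition form a locally closed real-analytic set. It is a countable union of analytic manifolds, on each of which the projection to $K$ has constant rank. If the rank were three, there would be an analytic family over a ball violating the condition everywhere. The condition would then fail on all of $Z$, contrary to the claim. So the projection lies in countably many analytic surfaces. The same argument applies to the origin. Let $\cN$ be the union of these projections over all $N$ and all conditions. \qed

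\section{Hierarchy to infinite depth}\label{sec:hier}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $K\notin\cN$ and let $\cT$ be a nondegenerate torus. Either $\cT$ contains no periodic point, or its points are isolated among the periodic points of any given period. So all other periodic orbits close to $\cT$ have at least five points. By Theorem~\ref{thm:1}, (P) holds, and those of these orbits that are elliptic-elliptic are nondegenerate $0$-tori. The four statements now follow from Propositions~\ref{prop:kam}, \ref{prop:gaps} and \ref{prop:tube}.

It follows that $\cT$ is a limit of nondegenerate $0$-tori disjoint from it. For $d=0,1$ this is $(\alpha2)$, and for a $2$-torus with definite twist it is $(\alpha1)$. If the twist is indefinite, the tube tori of $(\beta)$ have positive twist determinant. Their twist is therefore definite, they are nondegenerate, and $(\alpha1)$ applies to them. Finally, by $(\alpha)$ each of these $0$-tori is a limit of nondegenerate $1$-tori and of nondegenerate $2$-tori.
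\end{proof}

Suppose that $K\notin\cN$ and that the origin is elliptic-elliptic. By Theorem~\ref{thm:1} it starts the hierarchy. From an elliptic-elliptic orbit one may pass to a $1$-torus of either family and then, by $(\alpha2)$, to a new elliptic-elliptic orbit. One may also pass to a $2$-torus and then, by $(\alpha1)$, to a new elliptic-elliptic orbit, with a step $(\beta)$ in between if the twist is indefinite. Each new torus can be chosen in any neighborhood of the previous one, and every infinite sequence of such choices is realized. The second family of $1$-tori of an $(\alpha2)$ orbit is the one identified in Ref.~\onlinecite{Lan} with the type $(\beta)$ family of an uncoupled resonance, so such families also occur at every depth.

The theorem gives a precise meaning to the skeleton. The closure of the nondegenerate elliptic $1$-tori contains every nondegenerate $2$-torus, wherever it lies in phase space. Conversely, every open set meeting this closure meets the union of the $2$-tori in positive measure.

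Only the conclusion of Theorem~\ref{thm:1} was used in this section. Theorem~\ref{thm:2} therefore holds for every real-analytic 4D symplectic map whose periodic orbits with at least five points have the properties stated there.

\section{Summary and outlook}\label{sec:sum}

We have shown that, outside countably many surfaces in parameter space, the coupled standard maps satisfy nonresonance and twist conditions at all elliptic-elliptic orbits of period at least five simultaneously. Rank-$1$ resonances then open near every nondegenerate $2$-torus and contain tori with the opposite sign of the twist determinant. Together these facts give a hierarchy of infinite depth, at any strength of the coupling, in which nondegenerate tori of dimensions $0$, $1$ and $2$ accumulate on one another.

Some parts of the numerical picture remain unproved. The theorems cover almost all parameters near $(-2.25,-3,1)$, but they do not decide whether this single value lies in $\cN$. For a coupled rank-$1$ resonance we obtain tube tori but not the ellipticity of a $1$-torus at their core, because the averaged potential may have a degenerate minimum. We do not treat $2$-tori that violate \eqref{eq:S}, or the large bends of the families at low-order resonances. For three or more coupled maps one would need an analogue of Lemma~\ref{lem:dec}, and control over which eigenvalue of the twist changes sign in a resonance.

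\appendix

\section{Normal form of a single chain at large nonlinearity}\label{app:1d}

\begin{lemma}\label{lem:1d}
Fix $N$-periodic sequences $u_n\in\C$ and $\sigma_n=\pm1$. For large $|t|$ let $t\sin x_n=u_n$ with $\cos x_n=\sigma_n+O(t^{-2})$. The period map of
\[
\delta_{n+1}-2\delta_n+\delta_{n-1}=t\sin(x_n+\delta_n)-t\sin x_n
\]
has the normal form $(X,Y)\mapsto(\Lambda X,Y/\Lambda)$, where $\log\Lambda=\log\lambda+\beta_1I+\beta_2I^2+\cdots$ and $I=XY$. The coefficients are holomorphic in $t$, with $\lambda\sim\pm t^N$ and
\begin{equation}\label{eq:beta}
\beta_1=-\frac{\sum_n\sigma_n}{2t}+\frac{2N}{t^2}+O(t^{-3}),\qquad
\beta_2=-\frac{7N}{24t^2}+O(t^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon=1/t$. The equations $r_n+\epsilon^2/r_{n-1}=2\epsilon+\cos x_n$ have a periodic solution $r_n=\sigma_n+O(\epsilon)$. This gives a nowhere vanishing Floquet solution of the linearized recurrence, with ratios $tr_n$. Reversing $n$ gives a decaying one. So the period map is hyperbolic, and formal symplectic normalizing coordinates $(X,Y)$ exist.

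Expand $\delta_n=\sum_m\delta_{n,m}$ according to the weight $m=\deg_X-\deg_Y$. Then $\delta_{n+N,m}=\Lambda^m\delta_{n,m}$. Put $X_n=\delta_{n,1}$ and $Y_n=\delta_{n,-1}$, and define
\begin{gather*}
b_n=X_nY_n,\qquad r_n=\epsilon X_{n+1}/X_n,\qquad s_n=\epsilon Y_{n-1}/Y_n,\\
\delta_{n,m}=\epsilon^{m-1}\gamma_{n,m}X_n^m,\qquad \delta_{n,-m}=\epsilon^{m-1}\gamma_{n,-m}Y_n^m\qquad(m\ge1).
\end{gather*}
The quantities $b_n$, $r_n$, $s_n$, $\gamma_{n,m}$ and $\delta_{n,0}$ are $N$-periodic in $n$ and are power series in $j=\epsilon I$. Also $\gamma_{n,\pm1}=1$ and $\Lambda=t^N\prod_nr_n$.

Let $R_{n,m}X_n^m$ be the part of weight $m\ge0$ of $\cos x_n\sin\delta_n+\epsilon u_n(\cos\delta_n-1)$. The recurrence reads
\begin{align}
r_n^m\gamma_{n+1,m}-2\epsilon^m\gamma_{n,m}+\epsilon^{2m}r_{n-1}^{-m}\gamma_{n-1,m}&=R_{n,m}\qquad(m\ge1),\label{eq:A1}\\
\epsilon(\delta_{n+1,0}-2\delta_{n,0}+\delta_{n-1,0})&=R_{n,0},\label{eq:A2}
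\end{align}
with mirror equations for negative weights. Integrating $\delta_n\,d\delta_{n+1}$ over the loop $(e^{i\phi}X,e^{-i\phi}Y)$ gives $I=\sum_mm\,\delta_{n,-m}\delta_{n+1,m}$, that is,
\begin{equation}\label{eq:A3}
j=\sum_{m\ge1}m\Bigl[\epsilon^{m-1}\gamma_{n,-m}\gamma_{n+1,m}(r_nb_n)^m-\epsilon^{3m-1}\gamma_{n,m}\gamma_{n+1,-m}(b_n/s_{n+1})^m\Bigr].
\end{equation}
Proceed by induction on the total degree in $(X,Y)$. The new coefficients of $b_n$ are determined by \eqref{eq:A3}, and the other new coefficients by \eqref{eq:A1}, its mirror, and \eqref{eq:A2}. Each time the linear system is invertible at $\epsilon=0$, where $\cos x_n$ and the constant terms of $r_n$ and $s_n$ equal $\sigma_n$. So all coefficients are holomorphic at $\epsilon=0$. The estimates below are meant coefficientwise.

Without the term $\epsilon u_n(\cos\delta_n-1)$ the recurrence is odd. Hence $\delta_{n,0}$ and the $\gamma_{n,m}$ with even $m$ are $O(\epsilon)$, and $\delta_n=X_n+Y_n+\delta_{n,0}+O(\epsilon^2)$. Since $\cos(X_n+Y_n)$ has no part of weight one, \eqref{eq:A1} with $m=1$ and \eqref{eq:A3} become
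\[
r_n=2\epsilon+\sigma_n\Bigl(1-\frac{b_n}2+\frac{b_n^2}{12}-\cdots\Bigr)+O(\epsilon^2),\qquad j=r_nb_n+O(\epsilon^2).
\]
The coefficient of $j$ in $\log r_n$ is therefore
$-\frac12\sigma_n(\sigma_n+2\epsilon)^{-2}+O(\epsilon^2)=-\frac12\sigma_n+2\epsilon+O(\epsilon^2)$.
At $\epsilon=0$ we have $b_n=\sigma_nj+\frac12j^2+\cdots$ and $\log(\sigma_nr_n)=-\frac12b_n-\frac1{24}b_n^2+\cdots$. So the coefficient of $j^2$ is $-\frac7{24}+O(\epsilon)$. Summing over $n$ gives \eqref{eq:beta}.
\end{proof}

\section{Librations with increasing period}\label{app:well}

The potential in Proposition~\ref{prop:tube} may have many wells and degenerate critical points. The following estimate depends only on its degree.

\begin{lemma}\label{lem:well}
Let $w$ be a real trigonometric polynomial of degree at most $n$, with $\min w=0$ and $\max w=1$. There are $E\in(0,1)$ and a component $(\theta_-,\theta_+)$ of $\{w<E\}$ such that $E-w+|w'|\ge10^{-3}n^{-2}$ on $[\theta_-,\theta_+]$, and such that the period
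$T(E)=\int_{\theta_-}^{\theta_+}(E-w)^{-1/2}d\theta$
of the Hamiltonian $P^2+w$ satisfies $T'(E)>1$.
\end{lemma}

\begin{proof}
Put $\kappa=10^{-3}n^{-2}$ and $\delta=1/(20n)$. The set $\{|w'|\le\kappa\}$ has at most $2n$ components, and their images under $w$ have total length at most $2\pi\kappa<\frac12$. So some interval $[E_0,E_0+3\delta]\subset(0,1)$ avoids these images. Start with a component of $\{w<E_0\}$, and raise the level as long as $|w'|>\kappa$ at both endpoints. This stops at a level $E_2\in[E_0+3\delta,1)$ where $|w'|=\kappa$ at one endpoint. The width $\ell(E)$ of the well therefore satisfies $\ell'(E_2)\ge1/\kappa$.

For $0<e\le E_2$ let $T(e)$ be the integral of $(e-w)^{-1/2}$ over the part of this last well where $w<e$. For $e\ge E_0$ it is the period. Fubini's theorem gives
\[
\int_0^{E_2}T(e)\,de\le4\pi,\qquad
\pi\ell(E)=\int_0^E\frac{T(e)\,de}{\sqrt{E-e}}\quad(E_0\le E\le E_2).
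\]
Choose $E_1\in[E_0+\delta,E_0+2\delta]$ with $T(E_1)\le4\pi/\delta$. Splitting the second integral at $E_1$ and differentiating gives
\[
\pi\ell'(E_2)=-\frac12\int_0^{E_1}\frac{T(e)\,de}{(E_2-e)^{3/2}}+\frac{T(E_1)}{\sqrt{E_2-E_1}}+\int_{E_1}^{E_2}\frac{T'(e)\,de}{\sqrt{E_2-e}} .
\]
If $T'\le1$ on $[E_1,E_2]$, then $\pi/\kappa\le4\pi\delta^{-3/2}+2$, which is false. So $T'(E)>1$ for some $E\in[E_1,E_2]$. Every point of the corresponding closed well satisfies either $w\le E_0\le E-\delta$ or $|w'|\ge\kappa$.
\end{proof}

\end{document}
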